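\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\ns}{\mathbb N}
\newcommand{\zs}{\mathbb Z}
\newcommand{\qs}{\mathbb Q}
\newcommand{\rs}{\mathbb R}
\newcommand{\cs}{\mathbb C}
\newcommand{\bx}{\bar x}

\begin{document}
\title{Finite orbits and D-finiteness for quadrant walks with large steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quadrant model with small steps has a D-finite generating function exactly when its group is finite. For larger steps, Bostan, Bousquet-M\'elou and Melczer replaced the group by an orbit, and gave evidence that the criterion survives.

We prove that it does for all non-singular models with positive weights whose backward steps are small, or whose forward steps are small. The steps in the opposite directions may be arbitrarily long. This decides D-finiteness in the 25 cases left open among the $13\,110$ models with steps in $\{-2,-1,0,1\}^2$.

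We also prove that the criterion is false in general: we exhibit an unweighted model with five steps whose orbit is finite and whose generating function is not D-finite.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite set of steps $\cS\subset\zs^2$, each with a positive weight $\omega_s$ (equal to $1$ in plain enumeration). Let $q(i,j;n)$ be the total weight of the $n$-step walks from $(0,0)$ to $(i,j)$ that stay in $\ns^2$, and put
\[
Q(x,y;t)=\sum_{i,j,n}q(i,j;n)x^iy^jt^n,\qquad S(x,y)=\sum_{s\in\cS}\omega_sx^{s_1}y^{s_2}.
\]
We would like to tell from $S$ whether $Q$ is D-finite.

When $\cS\subset\{-1,0,1\}^2$ the answer is known: $Q$ is D-finite if and only if a certain group attached to $S$ is finite. For unweighted models this results from several papers, notably \cite{BMM,BK,KR,BRS}. For weighted models, and for each variable separately, it is a theorem of Dreyfus, Elvey Price and Raschel \cite[Thm.~1]{DER}. Its proof uses the elliptic uniformization of the curve $S=1/t$, which is not available for larger steps.

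Bostan, Bousquet-M\'elou and Melczer \cite{BBM} found a substitute for the group. Call two pairs \emph{adjacent} if they differ in one coordinate and give the same value to $S$. The \emph{orbit} consists of the pairs, with coordinates algebraic over $\cs(x,y)$, that are linked to $(x,y)$ by a chain of adjacencies. They proved that if an angle $\theta$, read on the Hessian of $S$ at its minimum, is not in $\pi\qs$, then the orbit is infinite and $Q$ is not D-finite. They also solved many models with a finite orbit. Among the $13\,110$ models with steps in $\{-2,-1,0,1\}^2$ that they examined, 25 resisted. Nine have a finite orbit and were conjectured to be D-finite. Sixteen have an infinite orbit, although $\theta\in\pi\qs$, and were conjectured not to be.

Later work has dealt with the finite side. An infinite family of models is solved in \cite{BFR}, and the orbit-sum method is developed further in \cite{BuK}. Bonnet and Hardouin \cite{BH} gave the orbit a Galois structure and proved the algebraicity of some models with small backward steps. These include the reverses of two of the nine models above. To our knowledge, neither implication between finiteness of the orbit and D-finiteness was known for all models with small backward steps, or for all models with small forward steps.

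We work under the same hypothesis as the criterion of \cite{BBM}:
\begin{itemize}
\item[(H)] $\cS$ lies in no closed half-plane bounded by a line through the origin, and contains a non-zero element of $\ns^2$.
\end{itemize}
Let $-m$ and $M$ be the least and greatest abscissas of a step, and $-m'$ and $M'$ the least and greatest ordinates. The model has \emph{small backward steps} if $m=m'=1$, and \emph{small forward steps} if $M=M'=1$.

\begin{Theorem}\label{thm:main}
Assume that $\cS$ satisfies {\rm(H)} and has small backward steps or small forward steps. The following are equivalent:
\begin{enumerate}
\item[(i)] the orbit is finite;
\item[(ii)] $Q(x,y;t)$ is D-finite in its three variables;
\item[(iii)] $Q(x,y;t)$ is D-finite in $t$.
\end{enumerate}
\end{Theorem}

The finite orbits of two families are listed in \cite[Secs.~8 and~10]{BBM}, so we obtain at once:

\begin{Corollary}
Of the $13\,110$ models of \cite{BBM} with steps in $\{-2,-1,0,1\}^2$, exactly $240$ are D-finite. In particular the nine models above are D-finite, and the sixteen others are not. Of the $13\,079$ models of \cite{BBM} with steps in $\{-1,0,1,2\}^2$ that are not contained in a half-plane, exactly $240$ are D-finite.
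\end{Corollary}

It is natural to expect that Theorem~\ref{thm:main} holds with no restriction on the steps. It does not.

\begin{Theorem}\label{thm:counter}
The unweighted model $\{(0,1),(\pm1,0),(\pm2,-1)\}$ has an orbit of cardinality $12$, but its series $Q(x,y;t)$ is not D-finite in $t$.
\end{Theorem}

\subsection{A basic example: $\cS=\{(0,1),(\pm1,0),(\pm2,-1)\}$}\label{sec:example}
We derive Theorem~\ref{thm:counter} from Proposition~\ref{prop:refl} below. With $\bx=1/x$ and $u=x+\bx$, the step polynomial is $S=y+u+(u^2-2)/y$.

\smallskip\noindent{\bf The orbit.}
For $p(U)=U^3+sU^2-2U$, one checks that
\[
y\,(S(x,y)-s)=\frac{p(u)-p(y-s)}{u-(y-s)}.
\]
Take $s=S(x,y)$. The roots of $p(U)=p(u)$ are then $u_0=u$, $u_1=y-s$ and $u_2=-u-y$. Hence the orbit consists of the 12 pairs $(X,Y)$ with $X+1/X=u_i$ and $Y=u_j+s$, for $i\ne j$.

\smallskip\noindent{\bf Two reflections.}
Let $x,y>0$ and $y'=(x^2+\bx^2)/y$. The commuting involutions $x\mapsto\bx$ and $y\mapsto y'$ preserve $S$. Define $\xi,\xi'\in(-1,0)$ by
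\[
\xi+1/\xi=-u-y,\qquad \xi'+1/\xi'=-u-y'.
\]
For $x>1$ and $y>y'$, let $h(x,y)>0$ be the probability that the random walk with step probabilities $x^{s_1}y^{s_2}/S(x,y)$ never leaves the quadrant. By Proposition~\ref{prop:refl}, $h$ continues analytically along any path of $\rs_{>0}^2$ avoiding the minimum of $S$. In this continuation, $x^2h/(x-\xi)$ is odd under $x\mapsto\bx$, and $yh$ is odd under $y\mapsto y'$. Moreover, $h$ is D-finite if $Q$ is D-finite in $t$.

\smallskip\noindent{\bf A full turn.}
Four successive reflections make one turn around the minimum of $S$. They multiply $h$ by
\[
R=\frac{(\bx-\xi)(x-\xi')}{(x-\xi)(\bx-\xi')}=1+\frac{(x-\bx)(\xi'-\xi)}{(x-\xi)(\bx-\xi')}.
\]
This function is single-valued. It is not constant, since it equals $1$ only when $x=1$ or $y=y'$. The branches $h,Rh,R^2h,\dots$ are therefore linearly independent over $\cs$. So $h$ is not D-finite, and Theorem~\ref{thm:counter} follows.

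\subsection{Outline of the paper}
Section~\ref{sec:refl} establishes the reflection equations for arbitrary steps. It also deduces a necessary condition for D-finiteness that complements the irrational angle criterion. In Section~\ref{sec:inv} we construct an analytic invariant for models with small backward steps, and obtain integral formulas. By time reversal, these also cover small forward steps. Section~\ref{sec:finite} proves (i)$\Rightarrow$(ii) in Theorem~\ref{thm:main}, and Section~\ref{sec:infinite} proves (iii)$\Rightarrow$(i). The remaining implication is trivial. Section~\ref{sec:final} lists what we have not proved.

\medskip\noindent{\bf Notation and definitions.}
A series, or an analytic germ, is \emph{D-finite in a variable} if it satisfies a non-trivial linear differential equation in that variable, with coefficients polynomial in all the variables. It is \emph{D-finite} if this holds for each variable.

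D-finiteness in a given variable is preserved by analytic continuation, sums, multiplication by algebraic functions, and extraction of a coefficient in another variable. The branches of a D-finite function span a finite-dimensional space. D-finiteness is preserved by algebraic changes of variables \cite{L2}. It is also preserved by integration: if $f(s,z)$ is D-finite and holomorphic near $\{|s|=\delta\}\times U$, then $\oint_{|s|=\delta} f\,ds$ is D-finite on $U$ (creative telescoping, based on \cite[Lemma~3]{L1}). Finally, the chain rule gives:
\begin{itemize}
\item[(D)] Under the substitution $t=1/S(x,y)$, a function of $(x,t)$ that is D-finite in $t$ becomes D-finite in $y$. A function of $(y,t)$ that is D-finite in $t$ becomes D-finite in $x$.
\end{itemize}

\section{Reflections of the survival probability}\label{sec:refl}

In this section $\cS$ is any model satisfying (H). We assume that the abscissas of the steps are coprime, and the ordinates as well. This can always be achieved by rescaling the axes.

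\subsection{Ovals and roots}
The function $S$ is strictly convex and proper in logarithmic coordinates. Let $Z$ be $\rs_{>0}^2$ with the point where $S$ is minimal removed. It is foliated by the closed analytic curves $S=1/t$, which we call \emph{ovals}. On a given oval, $x$ ranges over an interval $[x_-,x_+]$ and $y$ over an interval $[y_-,y_+]$.

Exchanging the two points of an oval that have the same ordinate defines an analytic involution $\Phi$ of $Z$. The involution $\Psi$ is defined in the same way with abscissas. Near the minimum, these are the involutions of \cite[Sec.~3.3]{BBM}. The map $\Theta=\Psi\circ\Phi$ has no fixed point, because the gradient of $S$ does not vanish on $Z$.

Let $(x,y)\in Z$, and let $y^-\le y^+$ be the positive roots $Y$ of $S(x,Y)=S(x,y)$. If $y^-<y^+$, Rouch\'e's theorem shows that exactly $m'$ roots lie inside any circle $|Y|=\varrho$ with $y^-<\varrho<y^+$. By the triangle inequality and coprimality, the only root of modulus $y^\pm$ is $y^\pm$. Hence exactly $m'-1$ roots $y_2,\dots,y_{m'}$ have modulus less than $y^-$, and the other non-positive roots have modulus greater than $y^+$. By continuity this remains true when $y^-=y^+$. Therefore
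\[
\pi_2(x,y)=y^{-m'}\prod_{j=2}^{m'}(y-y_j)
\]
is positive and analytic on $Z$. Define $\pi_1$ symmetrically. In the example of Section~\ref{sec:example}, $\pi_1=(x-\xi)/x^2$ and $\pi_2=1/y$.

\subsection{The reflection equations}
Let $\cE(x,y;t)$ count the walks that leave the quadrant for the first time at their last step. Then
\[
(1-tS)\,Q=1-\cE.
\]
Write $\cE=\alpha+\beta$, where $\alpha$ counts those walks that end at a negative ordinate. Then $y^{m'}\alpha$ is a polynomial in $y$ of degree less than $m'$, while $\beta$ contains no negative power of $y$. Moreover, $\alpha$ is a finite combination of the series $[y^j]Q$, and $\beta$ of the series $[x^i]Q$ and $[x^iy^j]Q$, with Laurent polynomials as coefficients.

Comparison with $\sum_n(tS)^n$ shows that $Q$ converges absolutely whenever $(|x|,|y|)$ is dominated by a point inside the oval $S=1/t$. So $\alpha$ is holomorphic for $0<|x|<x_+$, $y\neq0$, and $\beta$ is holomorphic for $x\ne0$, $|y|<y_+$. On the sector $Z^+=\{S_x>0,\ S_y>0\}$ we can thus define
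\[
h(x,y)=1-\cE\big(x,y;1/S(x,y)\big).
\]
This is the probability that the random walk with step probabilities $\omega_sx^{s_1}y^{s_2}/S(x,y)$ stays in the quadrant forever. (Functions of this kind appear in the study of the Martin boundary \cite{IL}.) Both coordinates of the drift are positive, and by (H) the walk can reach points far from both axes. So $h>0$ on $Z^+$, by the law of large numbers.

Lift $Z^+$ to the universal cover $\tilde Z$ of $Z$. Let $\tilde\Phi$ and $\tilde\Psi$ be the lifts of $\Phi$ and $\Psi$ that fix its two boundary curves. Since $\Theta$ has no fixed point, they generate an infinite dihedral group, and the images of the closure of $Z^+$ tile $\tilde Z$.

\begin{Proposition}\label{prop:refl}
The function $h$ extends analytically to $\tilde Z$. The quotient $h/\pi_1$ is odd under $\tilde\Phi$, and $h/\pi_2$ is odd under $\tilde\Psi$. In particular, $h$ vanishes on the boundary of $Z^+$. If $Q$ is D-finite in $t$, then $h$ is D-finite.
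\end{Proposition}

\begin{proof}
Take a boundary point $(x_0,y_0)$ of $Z^+$ with $S_y=0$, on the oval $S=1/t_0$. It is the rightmost point of this oval, so $y_0<y_+$. Fix $\varrho\in(y_0,y_+)$ close to $y_0$. Let $(x,y)\in Z^+$ be near $(x_0,y_0)$, and put $t=1/S(x,y)$.

The circle $|Y|=\varrho$ encloses exactly the roots $y=y^+$, $y^-$, $y_2,\dots,y_{m'}$ of $S(x,Y)=1/t$. The monic polynomial $\Delta(Y)$ with these $m'+1$ roots is analytic in $(x,t)$ near $(x_0,t_0)$. The function $H(Y)=Y^{m'}(1-\cE(x,Y;t))$ is holomorphic for $|Y|<y_+$, and equals $Y^{m'}(1-tS)Q$ for $|Y|<y$. It is therefore divisible by $\Delta(Y)/(Y-y)$, and
\[
\frac{h(x,y)}{(y-y^-)\,\pi_2(x,y)}=\frac1{2\pi i}\oint_{|Y|=\varrho}\frac{H(Y)}{\Delta(Y)}\,dY
=\frac1{2\pi i}\oint_{|Y|=\varrho}\frac{Y^{m'}(1-\beta(x,Y;t))}{\Delta(Y)}\,dY .
\]
The term in $\alpha$ has disappeared because $\deg_Y (Y^{m'}\alpha)\le\deg\Delta-2$. The last integral is an analytic function of $(x,t)$ near $(x_0,t_0)$, hence is invariant under $\Psi$. So $h/\pi_2$ extends across the boundary, as an odd function under $\Psi$. The other boundary is symmetric, and successive reflections extend $h$ to $\tilde Z$.

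Now let $Q$ be D-finite in $t$. By (D), the function $\alpha(x,y;1/S)$ is D-finite in $y$, both on $Z^+$ and on the adjacent sector $\{S_x>0,\ S_y<0\}$. On the first sector it equals $1-\beta-h$. On the second, where $Q$ converges, it equals $1-\beta$. Both $\beta$ and $h$ are analytic across the common boundary, so $h$ is D-finite in $y$ by subtraction. By symmetry it is D-finite in $x$.
\end{proof}

\subsection{An obstruction to D-finiteness}
With $\tilde\Theta=\tilde\Psi\circ\tilde\Phi$, the proposition gives
\begin{equation}\label{cocycle}
h\circ\tilde\Theta=r\,h,\qquad\text{where}\quad r=\frac{\pi_2\circ\Theta}{\pi_2\circ\Phi}\cdot\frac{\pi_1\circ\Phi}{\pi_1}
\end{equation}
is a positive function on $Z$.

\begin{Theorem}\label{thm:obstruction}
Let $\cS$ have arbitrary steps, and assume that $Q$ is D-finite in $t$.
\begin{enumerate}
\item[(a)] If $\Theta$ has finite order $n$, then $R=\prod_{i=0}^{n-1}r\circ\Theta^i$ is constant.
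\item[(b)] The rotation number of $\Theta$ is the same on all ovals.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $T$ generate the deck group of $\tilde Z$, acting on functions by composition. It commutes with $\tilde\Theta$. As $h$ is D-finite, $\Lambda(T)h=0$ for some non-zero $\Lambda\in\cs[T]$.

(a) Here $\tilde\Theta^n=T^p$ for some integer $p$, so $T^{pj}h=R^jh$ for all $j$. These functions are linearly dependent. Hence $R$ takes finitely many values, and is constant.

(b) Suppose that $\tilde\Theta$ has an irrational translation number $\rho$ on some lifted oval. By Denjoy's theorem, this line has a continuous coordinate $\tau$ in which $T$ and $\tilde\Theta$ are the translations by $1$ and $\rho$. The span of the functions $T^jh$ on this line contains an eigenvector $f$ of $T$, with an eigenvalue $\lambda\neq0$ that is a root of $\Lambda$. Like $h$, it satisfies $f\circ\tilde\Theta=rf$. Its zero set is discrete and invariant under both translations, hence empty.

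So $g=h/f$ is continuous and $\rho$-periodic. It is not constant, because $h$ has zeros. Since $\Lambda(\lambda T)g=0$, a non-zero Fourier coefficient of $g$ of index $j\neq0$ gives $\Lambda(\lambda e^{2\pi ij/\rho})=0$. This leaves only countably many possible irrational values of $\rho$. The translation number depends continuously on the oval, so it is constant.
\end{proof}

The linear part of $\Theta$ at the minimum of $S$ has eigenvalues $e^{\pm2i\theta}$. Thus the criterion of \cite{BBM} constrains the limit of the rotation number at this point, whereas (b) constrains it on every oval. The example of Section~\ref{sec:example} violates (a).

\section{Invariants and integral formulas}\label{sec:inv}

Fix a countable algebraically closed field $k\subset\cs$ that contains the weights. The next lemma is a form of a result of Fried \cite{Fr}, applied to walks in \cite[Thm.~4.3]{BH}.

\begin{Lemma}\label{lem:rational}
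If the orbit is finite, there exist $I\in k(x,t)$ and $J\in k(y,t)$, not in $k(t)$, such that $I(x,1/S)=J(y,1/S)$. Conversely, let $t\in\cs$ be transcendental over $k$. If non-constant functions $I\in\cs(x)$ and $J\in\cs(y)$ agree on the curve $S=1/t$, then the orbit is finite.
\end{Lemma}

\begin{proof}
The automorphisms of $\overline{k(x,y)}$ over $k(x,S)$, or over $k(y,S)$, permute the orbit. If it is finite, the monic polynomial whose roots are the first coordinates of its elements has coefficients in $k(x,S)\cap k(y,S)$. They are not all in $k(S)$, since $x$ is a root.

Conversely, a sufficiently general point of the curve has coordinates algebraically independent over $k$, so its orbit is a copy of the orbit of $(x,y)$. The common value of $I$ and $J$ is constant on this copy, which is therefore finite.
\end{proof}

\subsection{The functional equation}
From now on \emph{$\cS$ has small backward steps and is not contained in a half-plane}. We do not assume the second part of (H). Put
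\[
P=xyS,\qquad K=xy-tP.
\]
These are polynomials. One of $(-1,-1)$, $(0,-1)$, $(-1,0)$ is a step. Exchanging the coordinates if needed, we are in one of two cases.
\begin{itemize}
\item \emph{Case A}: $P(0,0)\ne0$.
\item \emph{Case B}: $P=xP_1(x,y)+y^\kappa P_2(y)$, with $\kappa\ge1$ and $P_1(0,0)P_2(0)\ne0$.
\end{itemize}
Fix $\delta>0$ so small that $P$ (in Case A), or $P_1P_2$ (in Case B), has no zero for $|x|,|y|\le2\delta$. Let $D$ be the closed disc of radius $\delta$. We take $t\ne0$ small compared with $\delta$, and put $\Gamma=\{K=0\}\cap D^2$. This curve has no horizontal or vertical component.

For $|x|=\delta$, Rouch\'e's theorem gives a unique root $Y(x)$ of $K(x,\cdot)$ in $D$, and
\[
Y(x)=tP(x,0)/x+O(t^2).
\]
As $x$ describes $\partial D$, the winding number of $Y(x)$ about $0$ is $-1$ in Case A and $0$ in Case B. We define $X(y)$ symmetrically for $|y|=\delta$.

Let $F$ be holomorphic near the closed bidisc of radius $2\delta$, and let $[x^\ge y^\ge]$ extract the monomials with non-negative exponents. Since $|t|S(2\delta,2\delta)<1$, the equation $Q_F=[x^\ge y^\ge]\big(F/(xy)+tSQ_F\big)$ is a contraction on the series that converge absolutely on this bidisc. Its solution satisfies
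\begin{equation}\label{decomp}
K\,Q_F=F-A(x)-B(y),\qquad B(0)=0,
\end{equation}
where $A$ and $B$ are holomorphic near $D$. Everything depends holomorphically on $t$, and on any parameters in $F$. For $F=x^{i+1}y^{j+1}$, the series $Q_F$ counts quadrant walks starting from $(i,j)$. If $xy$ divides $F$, then
\begin{equation}\label{Asection}
A(x)=tP(x,0)\,Q_F(x,0).
\end{equation}

\subsection{Weak invariants}
A \emph{weak invariant} is a pair $f=(f_1,f_2)$ of functions meromorphic near $D$ such that $f_1(x)=f_2(y)$ on $\Gamma$. Weak invariants form a field. This notion and the next lemma adapt ideas from the small step theory \cite{BeBR}. The function $w$ below plays the part of the conformal gluing function of \cite{FIM,Ra}; see \cite{HRT} for harmonic functions with large steps.

\begin{Proposition}\label{prop:w}
There is a weak invariant $w=(w_1,w_2)$, holomorphic in $t$, such that the only pole of $w_1$ in $D$ is a simple pole at $0$, and:
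\begin{itemize}
\item in Case A, $w_1$ has no zero in $D$, while $w_2$ has no pole and only a simple zero at $0$;
\item in Case B, $w_2$ has no pole in $D\setminus\{0\}$.
\end{itemize}
\end{Proposition}

\begin{proof}
In Case A, apply \eqref{decomp} to $F=\log P$. On $\Gamma$ we get $e^{A+B}=P=xy/t$. So $w_1=e^A/x$ and $w_2=ye^{-B}/t$ will do.

In Case B, put $c=tP_1(x,y)$ and $z(x,y)=y-c$. The equation of $\Gamma$ reads $xz=ty^\kappa P_2(y)$. On $\Gamma$ we thus have
\[
\frac1z=\frac{x}{tP_2c^\kappa}-\sum_{j=0}^{\kappa-1}\frac{y^j}{c^{j+1}},
\qquad
\frac1x-\frac{z(0,y)}{ty^\kappa P_2}=\frac{z(x,y)-z(0,y)}{x}\cdot\frac1z .
\]
Substituting the first identity in the second turns its right-hand side into a function $F$ holomorphic near the bidisc. Apply \eqref{decomp} to $F$, and take $w_1=1/x-A$ and $w_2=z(0,y)/(ty^\kappa P_2)+B$.
\end{proof}

\begin{Lemma}\label{lem:field}
Every weak invariant is a rational function of $w$. Every point of the Riemann sphere is a value of $w_1$ or $w_2$ on $D$.
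\end{Lemma}

\begin{proof}
First let $f$ have no pole in $D$. On $\partial D$ we have $f_1=f_2\circ Y$ and $f_2=f_1\circ X$, and $X$, $Y$ take their values in the interior of $D$. So $|f_1|$ and $|f_2|$ have the same maximum, attained at interior points, and $f$ is constant. Applied to $1/(w-c)$, this proves the second statement.

For a general $f$, multiply by a polynomial in $w$ so as to remove all poles, except at $x=0$ and, in Case B, at $y=0$. Then subtract a polynomial in $w$ so as to remove the pole at $x=0$. In Case B the origin lies on $\Gamma$, so the pole at $y=0$ disappears as well. What remains is constant.
\end{proof}

\subsection{Two integral formulas}
Define a differential form $\varphi$ and a constant $c_0\neq0$ by
\[
\varphi=dw/w,\ \ c_0=P(0,0)\ \text{ in Case A},\qquad \varphi=dw,\ \ c_0=P_1(0,0)\ \text{ in Case B}.
\]

\begin{Proposition}\label{prop:integrals}
In \eqref{decomp}, for $x$ close to $0$,
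\begin{equation}\label{cauchy}
A(x)-A(0)=\frac1{2\pi i}\oint_{|s|=\delta}F(s,Y(s))\,\frac{w_1'(s)\,ds}{w_1(s)-w_1(x)} .
\end{equation}
If $xy$ divides $F$, then, integrating along the two boundary circles of $\Gamma$,
\begin{equation}\label{origin}
tc_0\,Q_F(0,0)=-\frac1{2\pi i}\oint_{|x|=\delta}F\varphi=\frac1{2\pi i}\oint_{|y|=\delta}F\varphi .
\end{equation}
\end{Proposition}

\begin{proof}
On $|s|=\delta$ we have $F(s,Y(s))=A(s)+B(Y(s))$ and $w_1(s)=w_2(Y(s))$.

For $x$ close to $0$, the function $w_1(s)-w_1(x)$ has one zero $s=x$ and one pole $s=0$ in $D$. So $A$ contributes $A(x)-A(0)$ to \eqref{cauchy}. The contribution of $B$ is the integral of $B\,dw_2/(w_2-w_1(x))$ along the curve $Y(\partial D)$. In Case A this form has no pole in $D$. In Case B its poles are close to $0$, where the winding number vanishes. So this contribution is zero.

The same splitting applies to $\frac1{2\pi i}\oint_{|x|=\delta}F\varphi$. It gives $-A(0)-B(0)$ in Case A, and $-A'(0)$ in Case B. By \eqref{Asection}, this is $-tc_0Q_F(0,0)$ in both cases.

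Finally, $F\varphi$ is holomorphic on $\Gamma$. Indeed, in Case A the product $xy$ does not vanish on $\Gamma$. In Case B the only pole of $\varphi$ is at the origin. It has order $\kappa+1$, which is the order of vanishing of $xy$ there. Stokes' theorem gives the second equality in \eqref{origin}.
\end{proof}

\section{Models with a finite orbit}\label{sec:finite}

\begin{Lemma}\label{lem:alg}
If the orbit is finite, then $w$ can be normalized by an affine transformation so that $w_1$ is an algebraic function of $(x,t)$.
\end{Lemma}

\begin{proof}
Normalize $w$ so that $w_1=1/x+O(x)$. It is still holomorphic in $t$. Fix $t$ transcendental over $k$. The pair $(I,J)$ of Lemma~\ref{lem:rational} is a weak invariant. By Lemma~\ref{lem:field},
\[
I=\mathcal R(w_1),\qquad J=\mathcal R(w_2)
\]
for a rational function $\mathcal R$, of degree $d$ say. Since $w_1$ and $w_2$ together cover the sphere, each critical value of $\mathcal R$ is a critical value of $I$ or $J$. These form a finite set $\mathcal C\subset\overline{k(t)}\cup\{\infty\}$.

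Consider all Laurent series $W=1/x+O(x)$ such that $\mathcal R^*(W)=I$ for some rational function $\mathcal R^*$ of degree $d$ with critical values in $\mathcal C$. There are only finitely many of them, for three reasons.
\begin{itemize}
\item Up to a M\"obius change of variable there are finitely many $\mathcal R^*$, since a covering of the sphere is determined by its monodromy.
\item For each representative, $\mathcal R^*(U)=I$ has at most $d$ solutions $U\in\cs((x))$.
\item At most one M\"obius transform of such a $U$ has the form $1/x+O(x)$.
\end{itemize}
This finite set contains $w_1$ and is stable under the automorphisms of $\cs$ over $\overline{k(t)}$. So the coefficients of $w_1$ lie in $\overline{k(t)}$. As $w_1$ is algebraic over $\cs(x)$, it is then algebraic over $k(x,t)$.

Thus, for each of uncountably many $t$, some non-zero polynomial of $k[x,t,W]$ annihilates $w_1$. This ring is countable, so a single polynomial works for uncountably many $t$. By holomorphy it works for all $t$.
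\end{proof}

Let $Q^{(i,j)}$ count quadrant walks starting from $(i,j)$, and put
\[
\mathbf Q(u,v;x,y;t)=\sum_{i,j\ge0}u^iv^jQ^{(i,j)}(x,y;t).
\]

\begin{Proposition}\label{prop:five}
If the orbit is finite, then $\mathbf Q$ is D-finite in its five variables.
\end{Proposition}

\begin{proof}
We have $\mathbf Q=Q_F$ for $F=xy/((1-ux)(1-vy))$. Formula \eqref{cauchy} is unchanged by an affine transformation of $w$, so its integrand is algebraic in $(s,x,u,v,t)$. Hence $A(x)-A(0)$ is D-finite. For $y$ near $\partial D$,
\[
A(x)+B(y)=\big(A(x)-A(0)\big)-\big(A(X(y))-A(0)\big)+F(X(y),y),
\]
which is therefore D-finite. By \eqref{decomp}, so is $\mathbf Q$. The differential equations hold on an open set, hence near the origin by analytic continuation.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorem~\ref{thm:main}]
For small backward steps, set $u=v=0$. A model with small forward steps is the reverse $-\cS$ of a model $\cS$ with small backward steps. Their orbits correspond under inversion of the coordinates. By time reversal, the generating function of $-\cS$ is $\mathbf Q(x,y;0,0;t)$.
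\end{proof}

\section{Models with an infinite orbit}\label{sec:infinite}

We keep the setting of Section~\ref{sec:inv}, and assume that one of the following holds.
\begin{itemize}
\item[(Bw)] $\cS$ satisfies (H), and its series $Q$ is D-finite in $t$.
\item[(Fw)] The series $\check Q$ of the reversed model $-\cS$ is D-finite in $t$.
\end{itemize}
We must prove that the orbit is finite. If all steps are small this is \cite[Thm.~1]{DER}, so we assume $\max(M,M')\ge2$.

The proof has three stages. We find a differential equation on the curve $K=0$ that descends to both the $x$-line and the $y$-line. We then extract from it a power of a differential form with the same property. Finally we show that such an object forces the orbit to be finite.

\subsection{The roots of the kernel}
Let $\cM$ be the field of functions meromorphic near $D$. The next lemma also holds with $x$ and $y$ exchanged.

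\begin{Lemma}\label{lem:roots}
Consider $K$ as a polynomial in $y$, of degree $M'+1$.
\begin{enumerate}
\item[(a)] Its Galois group over $k(x,t)$ is $2$-transitive.
\item[(b)] If $\delta$ is small enough, then $K$ is irreducible over $\cM$ for all small $t>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The polynomial $K$ is irreducible in $k[x,y,t]$, since it is linear in $t$ with coprime coefficients. As a function of $y$, the step polynomial has a simple pole at $0$ and a pole of order $M'$ at infinity. So a turn of $t$ around $0$ fixes the small root of $S=1/t$, and permutes the $M'$ large roots cyclically. This proves (a).

For (b), call $x$ \emph{exceptional} if it cancels the discriminant or the leading coefficient of $K$. The exceptional points are algebraic functions of $t$. Choose $\delta$ so that those which do not tend to $0$ with $t$ stay outside $D$. For small complex $t\neq0$, the others are interior to $D$ and do not collide.

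Let $G$ be the group of permutations of the roots above $x=\delta$ induced by loops in $D$ that avoid the exceptional points. A turn of $t$ around $0$ gives an isotopy of this punctured disc. So the cyclic permutation found above normalizes $G$, and it preserves the $G$-orbit of the small root $Y(\delta)$.

For small $t>0$ we have $x_-<\delta<x_+$. Follow the oval from $(\delta,Y(\delta))$ to its leftmost point, and on to the second point of abscissa $\delta$. This yields a loop $\ell$ in $D$, running along $[x_-,\delta]$ and around $x_-$, that takes $Y$ to the large positive root $Y^+$. Hence the $G$-orbit of $Y(\delta)$ contains a large root, and so all of them. The roots of a factor of $K$ over $\cM$ form a $G$-stable set, which proves (b).
\end{proof}

For small $t>0$ the curve $K=0$ is thus irreducible. Let $E$ be its compact Riemann surface, and $L=\cs(x,y)$ its function field. We regard $L$, and the two copies $\cM_x$ and $\cM_y$ of $\cM$, as fields of germs at the point $(\delta,Y(\delta))$. Part (b) says that
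\begin{equation}\label{disjoint}
\text{$L$ is linearly disjoint from $\cM_x$ over $\cs(x)$, and from $\cM_y$ over $\cs(y)$.}
\end{equation}

\subsection{An invariant differential equation}
A linear homogeneous differential equation over $L$ for an unknown differential form $f\,dx=g\,dy$ can be written in monic form in terms of $f$ and $d/dx$, or in terms of $g$ and $d/dy$. We call it \emph{invariant} if the first form has coefficients in $\cs(x)$ and the second in $\cs(y)$.

\begin{Proposition}\label{prop:ode}
Under {\rm(Bw)} or {\rm(Fw)}, there is a small $t>0$, transcendental over $k$, for which $E$ carries an invariant equation of order $n\ge1$.
\end{Proposition}

\begin{proof}
\emph{Case (Bw).} Take $F=xy$ in \eqref{decomp}. The functions $A(x,t)$ and $B(y,t)$ are D-finite in $t$, and $A=xy-B$ when $K=0$. By (D), $A(x,1/S)$ is D-finite in both $x$ and $y$. Hence $A(x,t)$ is D-finite, and we may fix a small transcendental $t>0$ at which $A$ is D-finite in $x$. Put
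\[
f=A'\in\cM_x,\qquad g=-B'\in\cM_y,\qquad\text{so that}\quad f\,dx-g\,dy=d(xy).
\]

Let $n$ be minimal such that
\[
f^{(n)}+a_1f^{(n-1)}+\dots+a_nf\in L\qquad\text{for some } a_i\in L.
\]
By minimality the $a_i$ are unique. By \eqref{disjoint}, the $L$-linear relations between $1,f,f',\dots$ are spanned by relations over $\cs(x)$. So $a_i\in\cs(x)$. Likewise the minimal relation for $g$ has coefficients in $\cs(y)$. Since $f-g\,dy/dx\in L$, the change of variable turns one minimal relation into the other. Their common homogeneous part is an invariant equation.

It remains to exclude $n=0$. In that case $A'\in\cs(x)$ and $B'\in\cs(y)$, and the relation $d(xy)=dA+dB$ holds on all of $E$. Now $xy\,h=xy-A-B$ on the arc of the oval that lies in $Z^+$, so $xy\,h$ is constant on this arc. This is impossible: $h$ is positive on the arc and vanishes at its ends (Proposition~\ref{prop:refl}).

\smallskip
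\emph{Case (Fw).} Write $\varphi=f\,dx=g\,dy$. Then $f\in\cM_x$ and $g\in\cM_y$ are non-zero. By time reversal, $[u^i]\check Q(u,0)=Q_F(0,0)$ for $F=x^{i+1}y$. So \eqref{origin} gives the coefficients of $x^{-2},x^{-3},\dots$ in the Laurent expansion of $Yf$ on $\partial D$:
\[
Y(x)f(x)=-tc_0\,\bx^2\check Q(\bx,0)+H(x),
\]
where $xH(x)$ is holomorphic on $D$. Continue this identity along the loop $\ell$ of Lemma~\ref{lem:roots}. The functions $f$ and $H$ are unchanged, and $Y$ becomes $Y^+$. Thus $(Y^+-Y)f$ is the difference of two branches of $-tc_0\bx^2\check Q(\bx,0)$. It follows that $f(x,t)$ is D-finite in $t$.

The second integral in \eqref{origin} shows in the same way that $g(y,t)$ is D-finite in $t$. Since $f=-g\,S_x/S_y$ when $K=0$, property (D) implies that $f$ is D-finite. Fix $t$ as before, and take the minimal \emph{homogeneous} relation between $f,f',\dots$ over $L$. It is invariant by \eqref{disjoint}, and its order is positive because $f\ne0$.
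\end{proof}

We fix this value of $t$, and suppose for a contradiction that the orbit is infinite. By Lemma~\ref{lem:rational},
\begin{equation}\label{nocore}
\cs(x)\cap\cs(y)=\cs\qquad\text{in } L.
\end{equation}

\subsection{Invariant differential forms}

\begin{Lemma}\label{lem:wronskian}
There exist $N\ge1$ and non-zero $q\in\cs(x)$, $\tilde q\in\cs(y)$ such that $q\,dx^N=\tilde q\,dy^N$ on $E$.
\end{Lemma}

\begin{proof}
Take a basis $f_i\,dx=g_i\,dy$ of local solutions of the invariant equation. The Wronskian $W_1$ of the $f_i$ in $x$ and the Wronskian $W_2$ of the $g_i$ in $y$ satisfy
\[
W_1=W_2\,(dy/dx)^\nu,\qquad \nu=n(n+1)/2.
\]
Their logarithmic derivatives lie in $\cs(x)$ and $\cs(y)$ respectively. Hence
\[
W_1=e^{U(x)}\prod_i(x-c_i)^{\lambda_i},\qquad W_2=e^{V(y)}\prod_j(y-d_j)^{\mu_j},
\]
with $U$ and $V$ rational, the $c_i$ distinct and the $d_j$ distinct.

The form $d\log(W_1/W_2)$ has only simple poles on $E$, with integer residues. So $U-V$ has no pole on $E$, and is constant. By \eqref{nocore}, $U$ and $V$ are constant.

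Now let $\gamma:\cs\to\qs$ be $\qs$-linear with $\gamma(1)=0$. Applying $\gamma$ to the residues gives, at every $p\in E$,
\[
\sum_i\gamma(\lambda_i)\operatorname{ord}_p(x-c_i)=\sum_j\gamma(\mu_j)\operatorname{ord}_p(y-d_j).
\]
If $b$ is a common denominator of these coefficients, the rational functions $\prod(x-c_i)^{b\gamma(\lambda_i)}$ and $\prod(y-d_j)^{b\gamma(\mu_j)}$ have the same divisor on $E$. They are proportional, hence constant by \eqref{nocore}. So $\gamma(\lambda_i)=\gamma(\mu_j)=0$ for every such $\gamma$, which means that all the exponents are rational. A suitable power of $W_1\,dx^\nu=W_2\,dy^\nu$ has the required form.
\end{proof}

The next lemma is a variant of an argument that we know from the work of Hrushovski and Itai on first order differential equations \cite{HI}. See also \cite{Kr} for invariant forms on correspondences. It relies on Rosenlicht's theorem \cite[Ch.~V]{Se}: every meromorphic differential form on a compact Riemann surface is the pull-back of a translation-invariant form, under a rational map to a commutative algebraic group (a generalized Jacobian).

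\begin{Lemma}\label{lem:jacobian}
Let $L_1,\dots,L_e$ be subfields of finite index, containing $\cs$, of a function field in one variable. If a non-zero differential form $\omega$ is defined over each $L_i$, then $\bigcap_i L_i\ne\cs$.
\end{Lemma}

\begin{proof}
Let $C\to C_i$ be the corresponding maps of curves. Rosenlicht's theorem gives rational maps $a_i:C\to J_i$ that factor through $C_i$, and invariant forms $\omega_i$ on $J_i$, with $a_i^*\omega_i=\omega$. Normalize the $a_i$ to vanish at a common point. Let $J$ be the connected algebraic subgroup of $\prod J_i$ generated by the image of $a=(a_1,\dots,a_e)$.

The summation map $C^j\to J$ is dominant for large $j$. So an invariant form on $J$ is determined by its pull-back to $C$. Hence all the $\omega_i$ induce the same form $\omega_J$ on $J$. This form vanishes on the kernel $N_i$ of each projection $J\to J_i$, and thus on the subgroup $N=N_1+\dots+N_e$.

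Since $a^*\omega_J=\omega\ne0$, the map $C\to J/N$ is not constant. It is constant on the generic fibres of each map $C\to C_i$. Composing it with a suitable rational function on $J/N$ gives a non-constant element of $\bigcap L_i$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}
The situation is now symmetric in $x$ and $y$, so we may assume that $M'\ge2$. In an algebraic closure $\bar L$ of $L$, put
\[
\omega=q^{1/N}dx,\qquad L_1=\cs(x,q^{1/N}).
\]
Since $\omega^N=\tilde q\,dy^N$, every automorphism of $\bar L$ over $\cs(y)$ multiplies $\omega$ by a root of unity. So $\omega$ is defined over each of the finitely many conjugates of $L_1$ over $\cs(y)$. By Lemma~\ref{lem:jacobian}, their intersection contains a non-constant element. The intersection is stable under conjugation, so it also contains the coefficients of the minimal polynomial of this element over $\cs(y)$.

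Hence $L_1\cap\cs(y)\neq\cs$. By \eqref{nocore}, the field $L_1\cap L$ is strictly larger than $\cs(x)$. By Kummer theory, it is generated over $\cs(x)$ by some power $\sigma$ of $q^{1/N}$. Thus $\sigma\in L\setminus\cs(x)$ and $\sigma^N\in\cs(x)$.

The automorphisms of $\cs$ over $k(t)$ act on $L$, fixing $x$ and $y$. By \eqref{nocore}, $q$ is unique up to a constant factor once $N$ is given. So these automorphisms preserve the line $\cs q$, and therefore the line $\cs\sigma$. Write $\sigma=\sum_{j\le M'}\sigma_j(x)y^j$, and rescale it so that one non-zero $\sigma_j$ is a ratio of monic polynomials. Then $\sigma$ is fixed by all these automorphisms, so the $\sigma_j$ and $\sigma^N$ lie in $k(x,t)$.

As $k$ contains the roots of unity, $k(x,t,\sigma)$ is a non-trivial Galois extension of $k(x,t)$ contained in $k(x,t)[y]/(K)$. But by Lemma~\ref{lem:roots}(a), the Galois group of $K$ is $2$-transitive, of degree $M'+1\ge3$. In such a group a point stabilizer is maximal and not normal. So no such extension exists.

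This contradiction shows that the orbit is finite, which proves (iii)$\Rightarrow$(i). \qed

\section{Final questions and comments}\label{sec:final}

Finiteness of the orbit characterizes D-finiteness when all backward steps, or all forward steps, are small. It fails to do so as soon as steps of abscissas $2$ and $-2$ are both allowed, even if all ordinates lie in $\{-1,0,1\}$. The following points are not settled here.

\begin{itemize}
\item {\bf Infinite orbits in general.} With both large forward and large backward steps, we have not proved that an infinite orbit rules out D-finiteness. Theorem~\ref{thm:obstruction}(b) is a partial result in this direction.

\item {\bf Finite orbits in general.} Is condition (a) of Theorem~\ref{thm:obstruction} the only obstruction when the orbit is finite? Can it fail when $M=m'=1$, as is the case for the steps of the family solved in \cite{BFR}?

\item {\bf Specializations.} Theorem~\ref{thm:main} shows that $Q(0,0;t)$ and $Q(1,1;t)$ are D-finite for the nine models of \cite{BBM}. It does not certify the particular equations guessed there, nor decide algebraicity. For the sixteen other models, non-D-finiteness is proved for $Q(x,y;t)$, not for these two specializations.
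\end{itemize}

\end{document}
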